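# Cartan's Theorem B and its converse for regular functions of several quaternionic variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-Cauchy–Fueter complex is the quaternionic counterpart of the Dolbeault complex. We characterize the bounded $C^2$ domains in $\mathbb H^n$, $n\ge2$, on which it is exact. The criterion is a pointwise Levi condition, independent of $k$. It holds if and only if $k$-regular functions extend from all quaternionic lines, and it implies that the domain is a domain of existence. For every bounded $C^2$ domain we find the highest degree in which the cohomology is infinite-dimensional, and we compute all the cohomology above that degree.

## 1. Introduction

### 1.1 The complex

Identify $\mathbb H$ with $\mathbb C^2$ by $q=z+\mathbf jw$, with $\mathbb C$ acting on the right. Left multiplication by $q$ has matrix $\left(\begin{smallmatrix}z&-\bar w\\ w&\bar z\end{smallmatrix}\right)$. Thus $x\in\mathbb H^n$ is a $2n\times2$ matrix $(x^A_a)$, with $1\le A\le 2n$ and $a=0,1$. Let $\theta^A$ be a basis of $\mathbb C^{2n}$. On functions with values in $\Lambda^\bullet=\Lambda^\bullet\mathbb C^{2n}$, use Wirtinger derivatives to define
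$$d_0=\sum_A\theta^A\wedge\frac{\partial}{\partial x^A_1},\qquad d_1=-\sum_A\theta^A\wedge\frac{\partial}{\partial x^A_0}.$$

Let $S^l$ be the space of homogeneous polynomials of degree $l$ in $t_0,t_1$. For $k\ge0$, the *$k$-Cauchy–Fueter complex* on an open set $\Omega$ is $(C^\infty(\Omega,V_j),D_j)_{j\geq 0}$, where
$$V_j=\begin{cases}S^{k-j}\otimes\Lambda^j&j\le k,\\ S^{j-k-1}\otimes\Lambda^{j+1}&j>k,\end{cases}\qquad
D_j=\begin{cases}\partial_{t_0}d_0+\partial_{t_1}d_1&j<k,\\ d_0d_1&j=k,\\ t_0d_0+t_1d_1&j>k.\end{cases}$$
Up to constant changes of basis, this is the complex of [W1, W3]. Write $H^j_k(\Omega)$ for its cohomology. Elements of $H^0_k(\Omega)$ are called *$k$-regular*.

For $k=1$ these are the functions that are Fueter regular in each variable. For $n=1$ and $k\geq1$ they are the left $k$-regular functions of Frenkel and Libine [FL].

### 1.2 Previous results

Frenkel and Libine established the Cauchy formula and Laurent theory in one variable. In several variables Hartogs' phenomenon occurs, and the global theory depends on the domain. Wang [W3, W4] names two fundamental problems: to characterize the domains on which the complex is exact, and to characterize the domains of $k$-regularity. The best results I know of are the following.

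* The complex is exact on convex open sets. This follows from its local exactness and the Ehrenpreis–Malgrange–Palamodov theory [ABLSS, W1].
* For $n=1$, Chang, Markina and Wang [CMW] proved finite-dimensionality on smooth bounded domains. Wang [W2] proved vanishing under a boundary condition depending on $k$, and noted the difficulty of obtaining his $L^2$ estimate for $n>1$. Li and Zhang [LZ1, LZ2] found that the condition $H^3(\Omega;\mathbb R)=0$ governs the case $n=1$, $k=2$.
* Li and Zhang [LZ2] proved extension from a quaternionic hyperplane on convex domains, and more generally assuming that certain cohomology groups vanish.
* Quaternionic linearly convex domains are domains of $k$-regularity [W4].

### 1.3 New results

Each unit imaginary quaternion $I$ defines a complex structure $v\mapsto vI$ on $\mathbb H^n$. For a real $C^2$ function $u$ with real Hessian $u''$, put
$$L_Iu(v)=u''(v,v)+u''(vI,vI),\qquad T_x(u)=\{v: du_x(va)=0\text{ for all }a\in\mathbb H\}.$$
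The form $L_Iu$ is Hermitian for $I$.

Let $\Omega=\{\rho<0\}$ be bounded, with $C^2$ defining function $\rho$. Its *Levi index* $\sigma(\Omega)$ is the largest number of negative eigenvalues of $L_I\rho$ on $T_p(\rho)$, over all $p\in\partial\Omega$ and all $I$. Call $\Omega$ **$\mathbb H$-pseudoconvex** if $\sigma(\Omega)=0$. Equivalently, the second fundamental form has nonnegative trace on every real 2-plane contained in a tangent quaternionic line. Throughout, quaternionic subspaces are right subspaces.

**Theorem A.** *Let $n\ge2$ and $k\ge0$, and let $\Omega\subset\mathbb H^n$ be a bounded domain with $C^2$ boundary. The following are equivalent.*

1. *$\Omega$ is $\mathbb H$-pseudoconvex.*
2. *$H^j_k(\Omega)=0$ for all $j\ge1$.*
3. *$\dim H^j_k(\Omega)<\infty$ for all $j\ge1$.*
4. *For every affine quaternionic line $\ell$, every $k$-regular function on $\Omega\cap\ell$ extends to a $k$-regular function on $\Omega$.*

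*When they hold, $k$-regular functions extend from affine quaternionic subspaces of every dimension, and some $k$-regular function on $\Omega$ is unbounded near every boundary point.*

**Theorem B.** *Let $n\ge1$ and $k\ge0$, and let $\Omega\subset\mathbb H^n$ be any bounded domain with $C^2$ boundary. Put $\sigma=\sigma(\Omega)$. Then*
$$\dim H^\sigma_k(\Omega)=\infty,\qquad H^{\sigma+1}_k(\Omega)\cong H^{2n+\sigma+1}(\Omega;\mathbb C)\otimes\operatorname{Sym}^{k-2n}\mathbb C^{2n+2},$$
*and $H^j_k(\Omega)=0$ for $j\ge\sigma+2$. Negative symmetric powers are zero.*

**Theorem C.** *Let $n\geq2$.*

1. *Let $\Omega\subset\mathbb H^n$ be an open set that is pseudoconvex for every complex structure $I$, with no boundedness or regularity assumed. Then conditions 2 and 4 and the last sentence of Theorem A hold for $\Omega$.*
2. *Let $\Omega$ be bounded with $C^\infty$ boundary, and suppose $L_I\rho>0$ on $T_p(\rho)$ for all $p,I$. Then the complex with coefficients in $C^\infty(\overline\Omega)$ is exact in positive degrees.*

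The local Levi problem has a different answer, with "some $I$" in place of "every $I$".

**Theorem D.** *Let $n\ge2$ and $k\geq0$, and let $\partial\Omega$ be $C^\infty$ near $p$.*

1. *Suppose $L_I\rho$ has a negative eigenvalue on $T_p(\rho)$ for every $I$. Then for any neighbourhood $U$ of $p$, every $k$-regular function on $\Omega\cap U$ extends across $p$.*
2. *Suppose $L_I\rho>0$ on $T_p(\rho)$ for some $I$. Then for some $U$, there is a $k$-regular function on $\Omega\cap U$ that does not extend across $p$.*

Theorem A settles Wang's exactness problem for bounded $C^2$ domains. For domains of regularity, Theorems A, C and D give sufficient conditions and a necessary condition, but not a complete global characterization. Section 7 shows by example that the two problems have different answers.

**Method and credit.** We pass to twistor space by the Penrose transform and obtain finiteness from Andreotti–Grauert theory. Finiteness then forces the cohomology to be topological (§4). This step is modelled on the theorems of Barth [Bar] and Ogus [O], and on the rigidity of graded modules over the Weyl algebra [MZ, P]. A Morse argument in the style of Andreotti–Frankel removes the remaining topological term when $n\geq 2$. The converse uses Bochner–Martinelli test classes, in the spirit of [EV].

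## 2. Twistor space

Put $N=2n+1$, and let $\mathbb P^N$ be the complex projective space of $\mathbb H^n\oplus\mathbb H$. For open $\Omega\subset\mathbb H^n$, let
$$Z=Z(\Omega)=\{[x\pi:\pi]:x\in\Omega,\ \pi\in\mathbb H\setminus0\},\qquad \tau[x\pi:\pi]=x.$$
This is an open subset of $\mathbb P^N$, diffeomorphic to $\Omega\times\mathbb P^1$. Each fibre $F_x=\tau^{-1}(x)$ is a projective line.

An affine quaternionic embedding $y\mapsto x_0+By$ induces the complex linear embedding $[\omega:\pi]\mapsto[x_0\pi+B\omega:\pi]$. Hence an affine subspace $\ell$ of quaternionic dimension $r$ determines a linear subspace $\hat\ell\cong\mathbb P^{2r+1}$, and $Z\cap\hat\ell=Z(\Omega\cap\ell)$.

The next statement is the Penrose transform [Bas, W1, S]. We prove the form we need.

**Proposition 2.1.** *For every open $\Omega$ and all $j,k\ge0$,*
$$H^j_k(\Omega)\cong H^{j+1}(Z,\mathcal O(-k-2)).$$
*For $j=0$, this isomorphism commutes with restriction to open subsets and to affine quaternionic subspaces.*

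*Proof.* Write $\pi=(\pi_0,\pi_1)$. On the chart $\pi=(1,\zeta)$, holomorphic coordinates are $\zeta$ and $x^A_0+\zeta x^A_1$. So $\partial_{\bar\zeta}$ and the fields $\partial/\partial x^A_1-\zeta\,\partial/\partial x^A_0$ form a commuting frame of $T^{0,1}Z$. The other chart is similar. The Dolbeault complex of $\mathcal O(-k-2)$ is therefore the total complex of
$$C^\infty\big(\Omega\times\mathbb P^1,\ \Lambda^p\otimes\mathcal O(p-k-2)\otimes\Lambda^{0,r}_{\mathbb P^1}\big),\qquad r=0,1,$$
with differentials $\bar\partial_{\mathbb P^1}$ and $d_\pi=\pi_0d_0+\pi_1d_1$.

Take cohomology along $\mathbb P^1$ first. Hodge theory on $\mathbb P^1$ respects smooth dependence on $x$. Identify $H^1(\mathbb P^1,\mathcal O(-l-2))$ with $S^l$ by
$$\alpha\mapsto\frac1{l!}\int(t_0\pi_0+t_1\pi_1)^l\,\alpha\wedge(\pi_0d\pi_1-\pi_1d\pi_0).$$
Multiplication by $\pi_a$ becomes $\partial_{t_a}$. On $H^0(\mathbb P^1,\mathcal O(l))=S^l$ it is multiplication by $t_a$. The only nonzero terms on the first page of the spectral sequence are thus
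$$E_1^{p,1}=C^\infty(\Omega,V_p)\quad(p\le k),\qquad E_1^{p,0}=C^\infty(\Omega,V_{p-1})\quad(p\ge k+2).$$
The differentials on this page are the $D_j$ with $j\ne k$.

The only later differential is $E_2^{k,1}\to E_2^{k+2,0}$. To compute it, put
$$\eta=\frac{\bar\pi_0d\bar\pi_1-\bar\pi_1d\bar\pi_0}{|\pi|^4},\qquad u_0=\frac{\bar\pi_1}{|\pi|^2},\qquad u_1=-\frac{\bar\pi_0}{|\pi|^2}.$$
Then $\eta$ generates $H^1(\mathbb P^1,\mathcal O(-2))$, and $\pi_a\eta=\bar\partial u_a$. Since
$$d_\pi(u_0d_0f+u_1d_1f)=(\pi_0u_1-\pi_1u_0)\,d_0d_1f=-d_0d_1f,$$
the differential is induced by a nonzero multiple of $D_k$. Each total degree contains at most one nonzero term, which gives the isomorphism.

For $j=0$, the isomorphism sends a class to the family of its restrictions to the lines $F_x$. This proves the last assertion. ∎

Fix $x$, a unit quaternion $e$, and the point $o=[xe:e]$. Put $I=e\mathbf ie^{-1}$ and $I^\perp=\{b\in\mathbb H:bI=-Ib\}$. Every $I$ arises in this way. The map
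$$(v,b)\mapsto[(x(1+b)+v)e:(1+b)e],\qquad(v,b)\in\mathbb H^n\times I^\perp,\tag{2.1}$$
is a complex affine chart centred at $o$, for the complex structure $(v,b)\mapsto(vI,bI)$.

**Lemma 2.2.** *With the same normalization as $L_I$, the complex Hessian of $u\circ\tau$ at $o$ is*
$$L_Iu(v)-4\,du(vb).\tag{2.2}$$
*Suppose $du_x\neq0$, and put $\nu=\nabla u/|\nabla u|$. Then the complex tangent space to the level set of $u\circ\tau$ splits as $\Pi\oplus\Pi^\perp$, orthogonally for (2.2). Here*
$$\Pi=\{(\nu c,b):b,c\in I^\perp\}$$
*has signature $(1,1)$, and $\Pi^\perp$ is isometric to $(T_x(u),L_Iu)$.*

*Proof.* In the chart, $\tau(v,b)=x+v(1+b)^{-1}=x+v-vb+\cdots$. So the second derivative of $u\circ\tau$ along $(v,b)$ is $u''(v,v)-2du(vb)$. Since $vIbI=vb$, we obtain (2.2).

The complex tangent vectors are $(v_0+\nu c,b)$, with $v_0\in T_x(u)$ and $b,c\in I^\perp$. On them, (2.2) equals
$$L_Iu(v_0+\nu c)-4|\nabla u|\operatorname{Re}(cb).$$
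The line $\{(0,b)\}$ is isotropic and pairs nontrivially with $\{(\nu c,0)\}$. Hence $\Pi$ has signature $(1,1)$. Vectors of $\Pi^\perp$ are orthogonal to $\{(0,b)\}$, so they have $c=0$. Therefore $(v_0,b)\mapsto v_0$ is the required isometry. ∎

## 3. Exhaustions, finiteness and topology

Call $\varphi$ *$\sigma$-admissible at $x$* if, for every $I$, the form $L_I\varphi$ is positive definite on an $I$-complex subspace of codimension at most $\sigma$ in $T_x(\varphi)$.

This is an open condition on the 2-jet. Where $d\varphi\ne0$, the space $T_x(\varphi)$ varies continuously. Where $d\varphi=0$, it is all of $\mathbb H^n$, and a positive subspace of codimension at most $\sigma$ meets each quaternionic subspace in codimension at most $\sigma$.

A *$\sigma$-exhaustion* of $\Omega$ is a smooth exhaustion function that is $\sigma$-admissible outside a compact set. The next lemma is a version of Oka's lemma; compare [M].

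**Lemma 3.1.** *A bounded $C^2$ domain of Levi index $\sigma$ has a $\sigma$-exhaustion.*

*Proof.* The boundary distance $\delta$ is $C^2$ near $\partial\Omega$ [GT, Lemma 14.16]. Choose $\rho$ with $|\nabla\rho|=1$ on $\partial\Omega$. For $x$ near the boundary, write $x=p-\delta\nu$, where $p$ is the nearest boundary point and $\nu=\nabla\rho(p)=-\nabla\delta(x)$.

Decompose $v=v_0+v_1$, with $v_0\in T_p(\rho)$ and $v_1\in\nu\mathbb H$. Choose a $C^2$ curve $\gamma$ in $\partial\Omega$ with $\gamma(0)=p$ and $\gamma'(0)=v_0$. Then $\langle\nu,\gamma''(0)\rangle=-\rho_p''(v_0,v_0)$.

We have $\delta(x+tv)^2\le|x+tv-\gamma(t)|^2$, with equality at $t=0$. Comparing second derivatives gives
$$\delta\,\delta''(v,v)\le|v_1|^2-\delta\rho_p''(v_0,v_0).$$
The decomposition of $v$ commutes with right multiplication by $I$, so
$$L_I(-\log\delta)(v)\ge\frac{L_I\rho_p(v_0)}{\delta}-\frac{2|v_1|^2}{\delta^2}.$$

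Let $R=\sup_\Omega|x|$, $\varepsilon=1/(4R^2)$ and $\varphi=-\log\delta+\varepsilon|x|^2$. The condition $v\in T_x(\varphi)$ says that $(\nu/\delta+2\varepsilon x)^*v=0$, where $*$ is the quaternionic conjugate transpose. It implies $|v_1|=|\nu^*v|\le2\varepsilon R\delta|v|$. For such $v$,
$$L_I\varphi(v)\ge\frac{L_I\rho_p(v_0)}{\delta}+(4\varepsilon-8\varepsilon^2R^2)|v|^2=\frac{L_I\rho_p(v_0)}{\delta}+2\varepsilon|v|^2.$$
Requiring $v_0$ to lie in the nonnegative spectral subspace of $L_I\rho_p$ imposes at most $\sigma$ complex linear conditions. Thus $\varphi$ is $\sigma$-admissible near $\partial\Omega$. Extend it to $\Omega$ and approximate it by a smooth function in the fine $C^2$ topology. ∎

We use the finiteness theorem of Andreotti and Grauert [AG, Théorème 14]:

> Suppose an $N$-dimensional complex manifold has a smooth exhaustion whose complex Hessian has at least $N-q_0+1$ positive eigenvalues outside a compact set. Then every coherent sheaf has finite-dimensional cohomology in all degrees $q\ge q_0$.

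**Lemma 3.2.** *If an open set $\Omega$ has a $\sigma$-exhaustion $\varphi$, then $\dim H^q(Z,\mathcal O(m))<\infty$ for all $q\ge\sigma+2$ and all $m$.*

*Proof.* The function $\varphi\circ\tau$ exhausts $Z$. Consider points over the set where $\varphi$ is admissible.

If $d\varphi=0$, formula (2.2) gives at least $2n-\sigma$ positive eigenvalues. If $d\varphi\ne0$, Lemma 2.2 gives at least $2n-1-\sigma$ positive eigenvalues tangent to the level set. Composing with an increasing convex function $\chi$ then gives one more, once $\chi''/\chi'$ is large enough.

The required lower bound on $\chi''/\chi'$ can be chosen locally uniformly at both kinds of point, hence uniformly on compact sets. So a single $\chi$ works outside a compact set. Since $2n-\sigma=N-(\sigma+2)+1$, the theorem applies. ∎

**Lemma 3.3.** *If $\Omega$ has a $\sigma$-exhaustion $\varphi$, then $H^d(\Omega;\mathbb C)=0$ for $d>2n+\sigma+1$. If $\sigma=0$ and $n\ge2$, then also $H^{2n+1}(\Omega;\mathbb C)=0$.*

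*Proof.* Homology commutes with increasing unions. So it suffices to prove the corresponding vanishing of homology for $M=\{\varphi\le c\}$, where $c$ is a large regular value.

A generic real linear function $h$ restricts to a Morse function on $\partial M$. By Morse theory for manifolds with boundary, $M$ has the homotopy type of a complex with one cell for each boundary point $p$ at which $\nabla h=-\lambda\nabla\varphi$ with $\lambda>0$. The dimension of that cell is the index of the Hessian $\lambda\varphi''|_{T_p\partial M}$.

Let $W\subset T_p\partial M$ be a subspace on which $\varphi''$ is negative definite, and put $W_0=W\cap T_p(\varphi)$. Then $\dim_{\mathbb R} W\le\dim_{\mathbb R} W_0+3$. The form $L_I\varphi$ is negative definite on the $I$-complex space $W_0\cap W_0I$. Hence
$$2\dim_{\mathbb R} W_0-(4n-4)\le\dim_{\mathbb R}(W_0\cap W_0I)\le2\sigma.$$
Thus $\dim W_0\le2n-2+\sigma$, and the first assertion follows.

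Now let $\sigma=0$ and $n\ge2$. Suppose $W_0$ has a real basis $w_1,\dots,w_{2n-2}$. Regard $T_p(\varphi)$ as a complex vector space of dimension $2n-2$, using $\mathbf i$. The function
$$\pi\mapsto\det\nolimits_{\mathbb C}(w_1\pi,\dots,w_{2n-2}\pi)$$
is a homogeneous polynomial of degree $2n-2>0$ on $\mathbb H=\mathbb C^2$. It therefore vanishes at some $\pi\ne0$.

For $I=\pi\mathbf i\pi^{-1}$, the resulting linear relation reads $\sum a_lw_l+(\sum b_lw_l)I=0$, with real coefficients that are not all zero. So $W_0\cap W_0I\ne0$, contradicting $\sigma=0$. Hence $\dim W_0\leq 2n-3$, and every cell has dimension at most $2n$. ∎

## 4. Finite-dimensional cohomology is topological

We repeatedly use the following consequence of long exact sequences.

**(R)** If a sheaf has a finite left resolution by sheaves with no cohomology in degrees $\ge q$, then it has no cohomology in degrees $\ge q$.

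**Proposition 4.1.** *Let $Z\subset\mathbb P^N$ be any open set, and put $M^q_m=H^q(Z,\mathcal O(m))$.*

*(a) If $\dim M^q_m<\infty$ for one $m<0$, then*
$$M^q_m=0\quad(-N\le m\le-1),\qquad M^q_{-N-1-r}\cong\operatorname{Sym}^r\mathbb C^{N+1}\otimes M^q_{-N-1}\quad(r\ge0).$$

*(b) Suppose the hypothesis of (a) holds for every $q\ge q_0$, and $H^d(Z;\mathbb C)=0$ for $d>N+q_0$. Then $M^q_{-N-1}\cong H^{N+q}(Z;\mathbb C)$ for all $q\ge q_0$.*

*Proof.* (a) Omit the superscript $q$. Sections of $\mathcal O(m)$ are homogeneous holomorphic functions of $z_0,\dots,z_N$. Multiplication by $z_a$ and differentiation $\partial_a$ are $\mathbb C$-linear maps of sheaves, so they act on $\bigoplus_m M_m$. On $M_m$, Euler's identity gives
$$\sum z_a\partial_a=m,\qquad\sum\partial_az_a=m+N+1.$$
Consequently
$$M_m=\sum z_aM_{m-1}\quad(m\ne0),\qquad M_m=\sum\partial_aM_{m+1}\quad(m\ne-N-1).\tag{4.1}$$

By the first identity in (4.1), $M_{-1}$ is finite-dimensional. The operators $E_{ab}=z_a\partial_b$ make it a representation of $\mathfrak{gl}_{N+1}$. If it is nonzero, it contains a highest weight vector. The weight $\lambda$ satisfies $\lambda_a-\lambda_{a+1}\in\mathbb Z_{\ge0}$ and $\sum\lambda_a=-1$.

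Apply the operator identity
$$E_{N0}E_{0N}=(E_{00}+1)E_{NN}$$
to this vector. It gives $(\lambda_0+1)\lambda_N=0$. If $\lambda_N=0$, then $\sum\lambda_a\ge0$. If $\lambda_0=-1$, then $\sum\lambda_a\le-N-1$. Both are impossible, so $M_{-1}=0$.

The second identity in (4.1) now gives $M_m=0$ for $-N\le m\le-1$. It also shows that
$$\operatorname{Sym}^r\mathbb C^{N+1}\otimes M_{-N-1}\to M_{-N-1-r},\qquad P\otimes\alpha\mapsto P(\partial)\alpha$$
is onto. For $\alpha\in M_{-N-1}$ we have $z_a\alpha=0$. Hence $z^J\partial^K\alpha=(-1)^rJ!\,\delta_{JK}\,\alpha$ for multi-indices with $|J|=|K|=r$. This proves injectivity.

(b) Use descending induction on $q$. Both sides vanish for $q>N$. Let $q\ge q_0$, and assume the assertion for all $q'>q$. By the topological hypothesis and (a), the sheaves $\mathcal O(m)$ with $-N-1\le m\le-1$ have no cohomology above degree $q$.

Let $\mathcal A^p$ be the sheaf of holomorphic $p$-forms. The Euler sequences
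$$0\to\mathcal A^{p+1}\to\Lambda^{p+1}\mathbb C^{N+1}\otimes\mathcal O(-p-1)\to\mathcal A^p\to0$$
resolve each $\mathcal A^p$, $0\le p\le N$, by sums of those sheaves. By (R), $H^{q'}(Z,\mathcal A^p)=0$ for $q'>q$.

Consider the Frölicher spectral sequence $H^{q'}(Z,\mathcal A^p)\Rightarrow H^{p+q'}(Z;\mathbb C)$. Its first page lies in the region $p\le N$, $q'\le q$. The corner term $H^q(Z,\mathcal A^N)=M^q_{-N-1}$ therefore survives, and it is the only term of total degree $N+q$. ∎

## 5. Vanishing and extension

**Proposition 5.1.** *If an open set $\Omega\subset\mathbb H^n$ has a $\sigma$-exhaustion, then for all $k\geq0$ and $j\ge\sigma+1$,*
$$H^j_k(\Omega)\cong H^{2n+j}(\Omega;\mathbb C)\otimes\operatorname{Sym}^{k-2n}\mathbb C^{2n+2}.$$

*Proof.* Since $Z\cong\Omega\times\mathbb P^1$ smoothly, Lemmas 3.2 and 3.3 verify the hypotheses of Proposition 4.1 with $q_0=\sigma+2$. Lemma 3.3 and the Künneth formula also give $H^{N+j+1}(Z;\mathbb C)=H^{2n+j}(\Omega;\mathbb C)$. Now apply Proposition 2.1, noting that $-k-2=-N-1-(k-2n)$. ∎

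Together with Lemmas 3.1 and 3.3, this proves Theorem B in degrees above $\sigma$.

**Proposition 5.2.** *Let $n\ge2$, and suppose $\Omega$ has a $0$-exhaustion. Then, for every $k\geq0$:*

*(a) $H^j_k(\Omega)=0$ for $j\ge1$.*

*(b) $k$-regular functions extend to $\Omega$ from its intersection with any affine quaternionic subspace.*

*(c) Some $k$-regular function on $\Omega$ is unbounded near every boundary point.*

*Proof.* Part (a) follows from Proposition 5.1 and Lemma 3.3.

(b) By (a) and Proposition 2.1, $H^q(Z,\mathcal O(m))=0$ for $q\ge2$ and $m\le-2$. Let $\mathcal J$ be the ideal sheaf of $\hat\ell$. The Koszul complex resolves $\mathcal J(-k-2)$ by sums of such sheaves $\mathcal O(m)$. So (R) gives $H^2(Z,\mathcal J(-k-2))=0$. Hence restriction
$$H^1(Z,\mathcal O(-k-2))\to H^1(Z\cap\hat\ell,\mathcal O(-k-2))$$
is onto. Apply Proposition 2.1.

(c) For $y=z+\mathbf jw\in\mathbb H\setminus0$, put
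$$g(y)=(t_0\partial_z-t_1\partial_{\bar w})^k|y|^{-2}.$$
This is, up to normalization, a column of the Cauchy–Fueter kernel of [FL]. It is $k$-regular because $|y|^{-2}$ is harmonic. Its $t_0^k$-coefficient is $(-1)^kk!\,\bar z^k|y|^{-2k-2}$, which is unbounded as $y\to0$ through positive reals.

Let $B$ be an open ball meeting $\partial\Omega$. Choose $x\in B\cap\Omega$ and $p\in B\cap\partial\Omega$ with $[x,p)\subset\Omega$. Parametrize a quaternionic line by $y\mapsto p+(x-p)y$, and extend $g$ from this line by (b). The extension is unbounded on $B\cap\Omega$.

The functions bounded on $B\cap\Omega$ thus form a proper subspace of the Fréchet space $H^0_k(\Omega)$. This subspace is a countable union of closed sets, so it is meagre. Apply Baire's theorem as $B$ runs through the rational balls meeting $\partial\Omega$. ∎

By Lemma 3.1, condition 1 of Theorem A therefore implies all the other assertions of that theorem.

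**Proof of Theorem C.** (1) If $\Omega=\mathbb H^n$, use the exhaustion $|x|^2$. Otherwise $\psi=-\log\delta+|x|^2$ is a continuous exhaustion. By Oka's theorem it is strictly plurisubharmonic for every $I$, with a lower bound independent of $I$.

Richberg's smoothing [D, Chapter I, §5.E] is a locally finite regularized maximum of convolutions of $\psi$, each perturbed by a small Euclidean quadratic polynomial. This construction does not involve $I$. It gives one smooth exhaustion that is strictly plurisubharmonic for all $I$. Apply Proposition 5.2.

(2) By Lemma 2.2, the Levi form of $\partial Z$ has $N-2$ positive eigenvalues everywhere. We use the following theorem of Kohn and Hörmander [FK, Chapters 3–4]. If the Levi form has at least $N-q$ positive eigenvalues everywhere, then the degree-$q$ Dolbeault cohomology of a holomorphic bundle can be computed with forms smooth up to the boundary. This applies for every $q\ge2$. The proof of Proposition 2.1 is unchanged with $\overline\Omega$ in place of $\Omega$, so the claim follows from Proposition 5.2(a). ∎

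## 6. The converse

For $d\ge2$, let
$$\beta_d(z_1,\dots,z_d)=|z|^{-2d}\sum_{a=1}^d(-1)^{a-1}\bar z_a\,d\bar z_1\wedge\cdots\widehat{d\bar z_a}\cdots\wedge d\bar z_d$$
be the Bochner–Martinelli form. It is locally integrable on $\mathbb C^d$, and $\bar\partial\beta_d$ is a nonzero point mass at $0$.

If $z_1,\dots,z_d$ are linear forms on a projective space, the same formula defines a $\bar\partial$-closed form with values in $\mathcal O(-d)$, away from their common zeros.

**Lemma 6.1.** *Let $G=\{r<0\}$ near $0\in\mathbb C^d$, where $r$ is $C^2$, $r(0)=0$ and $dr(0)\ne0$. Suppose the Levi form at $0$ is negative definite. Then $\beta_d$ is not $\bar\partial$-exact on $G\cap V$ for any neighbourhood $V$ of $0$.*

*Proof.* After changing the defining function, $-r$ is strictly plurisubharmonic at $0$. Its Levi polynomial supplies holomorphic coordinates $(w',w_d)$ in which the complement of $G$ lies locally in $\{\operatorname{Re}w_d\ge c|w|^2\}$, with $c>0$. Choose a small neighbourhood
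$$U=\{|w'|<R,\ |w_d|<\epsilon\},\qquad \epsilon<cR^2/9.$$
Then $U\setminus G\subset\{|w'|<R/3\}$.

Suppose $\beta_d=\bar\partial\gamma$ on $G\cap U$. Take a smooth function $\chi(w')$ equal to $0$ for $|w'|\le R/2$ and to $1$ for $|w'|\ge3R/4$. The form $\alpha=\beta_d-\bar\partial(\chi\gamma)$ is locally integrable on $U$ and vanishes for $|w'|\ge3R/4$. Moreover $\bar\partial\alpha$ is a nonzero point mass at $0$.

Integration along the fibres commutes with $\bar\partial$, up to sign. So the locally integrable function
$$f(t)=\int_{w_d=t}\alpha\wedge dw_1\wedge\cdots\wedge dw_{d-1}$$
satisfies $\partial f/\partial\bar t=c'\delta_0$ with $c'\neq0$. It is therefore holomorphic and not identically zero on $0<|t|<\epsilon$.

For $\operatorname{Re}t<0$, however, the whole slice lies in $G$. There $\alpha=\bar\partial((1-\chi)\gamma)$, with a compactly supported primitive, so $f(t)=0$ by Stokes' theorem. This contradicts the identity theorem. ∎

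**End of the proof of Theorem B.** Suppose $\dim H^\sigma_k(\Omega)<\infty$. Propositions 2.1 and 4.1(a), together with Lemma 3.2, give
$$H^q(Z,\mathcal O(m))=0\qquad(q\ge\sigma+1,\ -N\le m\le-1).\tag{6.1}$$

By Lemma 2.2, the Levi form of $\partial Z$ has $\sigma+1$ negative eigenvalues at some point $o$. Put $d=\sigma+2$. Let $X\cong\mathbb P^d$ be the linear subspace through $o$ spanned by a negative subspace of dimension $d-1$ and one direction transverse to $\partial Z$. Then $Z\cap X$ satisfies the hypothesis of Lemma 6.1 at $o$.

The Koszul complex resolves $\mathcal O_X(-d)$ by sums of sheaves $\mathcal O(m)$ with $-N\le m\le-d$. By (6.1) and (R),
$$H^{d-1}(Z\cap X,\mathcal O(-d))=0.$$
Take linear forms $z_1,\dots,z_d$ on $X$ whose only common zero is $o$. Since $o\notin Z$, the form $\beta_d$ is defined on $Z\cap X$, and it must be exact there. This contradicts Lemma 6.1. ∎

**End of the proof of Theorem A.** The implication $2\Rightarrow3$ is trivial, and Theorem B gives $3\Rightarrow1$. It remains to prove $4\Rightarrow1$.

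Assume condition 4, and suppose $L_I\rho$ has a negative eigenvalue on $T_p(\rho)$. Let $\nu$ be the unit normal at $p$, and put $\ell=p+\nu\mathbb H$. The restriction map
$$H^1(Z,\mathcal O(m))\to H^1(Z\cap\hat\ell,\mathcal O(m))$$
is onto for $m=-k-2$. Linear forms on $\hat\ell$ extend to $\mathbb P^N$. So the first identity in (4.1), applied on $\hat\ell\cong\mathbb P^3$, shows that the map is also onto for $m=-2$.

Let $z_1,z_2$ be linear forms defining the line $F_p$ in $\hat\ell$. This line misses $Z$. We conclude that the class of $\beta_2(z_1,z_2)$ on $Z\cap\hat\ell$ extends to $Z$.

Use the chart (2.1) at the point $o$ corresponding to $(p,I)$. In it, $\hat\ell=\{v\in\nu\mathbb H\}$. By Lemma 2.2, there are negative vectors $\xi_1\in\Pi$ and $\xi_2\in\Pi^\perp$. Define two linear subspaces through $o$:

* $Y\cong\mathbb P^2$, spanned by $(\nu,0)$ and $\xi_1$;
* $X\cong\mathbb P^3$, spanned by $Y$ and $\xi_2$.

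Then $Y\subset\hat\ell$, and $Z\cap X$ satisfies the hypothesis of Lemma 6.1 at $o$. The tangent line to $F_p$ is an isotropic line in the complex tangent space of $\partial Z$, so it is not tangent to $Y$. Thus $Y\cap F_p=\{o\}$.

Extend $z_1,z_2$ from $Y$ to linear forms on $X$, and let $z_3$ define $Y$ in $X$. The only common zero of $z_1,z_2,z_3$ is $o$. On $X\setminus\{o\}$, the sequence
$$0\to\mathcal O_X(-3)\xrightarrow{z_3}\mathcal O_X(-2)\to\mathcal O_Y(-2)\to0$$
is pulled back under $[z_1:z_2:z_3]$ from the corresponding sequence for a line in $\mathbb P^2$. There the connecting map
$$H^1(\mathbb P^1,\mathcal O(-2))\to H^2(\mathbb P^2,\mathcal O(-3))$$
is an isomorphism of one-dimensional spaces, generated by $\beta_2$ and $\beta_3$.

By naturality, the connecting map on $Z\cap X$ sends $[\beta_2]$ to a nonzero scalar times $[\beta_3]$. But $[\beta_2]$ extends from $Z\cap Y$ to $Z\cap X$, so its image is zero. Hence $\beta_3$ is exact on $Z\cap X$, contradicting Lemma 6.1. ∎

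## 7. The local Levi problem and examples

**Proof of Theorem D.** Put $m=-k-2$.

(1) By Lemma 2.2, the Levi form of $\partial Z$ has at least two negative eigenvalues at every point of $F_p$. By [AG, Proposition 12], each such point has a basis of Stein neighbourhoods $V$ with $\mathcal O(V)\cong\mathcal O(V\cap Z)$ and $H^1(V\cap Z,\mathcal O)=0$.

Let $\iota:Z\to\mathbb P^N$ be the inclusion. Along $F_p$, the cone of $\mathcal O(m)\to R\iota_*\mathcal O(m)$ therefore has cohomology sheaves only in degrees $\ge2$. Taking hypercohomology over the compact set $F_p$ gives
$$\varinjlim_{U\ni p}H^1(Z(U),\mathcal O(m))\ \cong\ \varinjlim_{U\ni p}H^1(Z(U\cap\Omega),\mathcal O(m)).$$
By Proposition 2.1, this is the assertion.

(2) At the point $o$ corresponding to $(p,I)$, the Levi form has signature $(N-2,1)$. Let $P$ be a positive subspace of dimension $N-2$. Let $g_1$ be the Levi polynomial of $\rho\circ\tau$ at $o$, and choose a linear function $g_2$ with $\ker dg_1(o)\cap\ker g_2=P$.

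By Taylor's formula, the submanifold $Y=\{g_1=g_2=0\}$ misses $Z$ near $o$. It is not tangent to $F_p$, so $o$ is an isolated point of $Y\cap F_p$. Restrict $Y$ to a small ball $V$ about $o$. If $U$ is a sufficiently small ball about $p$, then $Y\cap Z(U)$ is closed in $Z(U)$.

By Theorem A, $H^2(Z(U),\mathcal O(m))=0$. Trivialize $\mathcal O(m)$ on $V$, and apply Mayer–Vietoris to the sets $Z(U)\setminus Y$ and $Z(U)\cap V$. We obtain a class
$$\alpha\in H^1(Z(U)\setminus Y,\mathcal O(m))$$
that agrees with $[\beta_2(g_1,g_2)]$ near $o$. It defines a $k$-regular function on $\Omega\cap U$.

If this function extended across $p$, then $\beta_2(g_1,g_2)$ would be exact on $Z$ near $o$. Restrict to the complex plane through $o$ spanned by a negative vector and a normal vector. On this plane $g_1,g_2$ are local coordinates, and Lemma 6.1 gives a contradiction. ∎

**Example 1: exactness with nontrivial topology.** Let $M$ be a smooth closed submanifold of $\mathbb R^n\subset\mathbb H^n$, $n\geq2$. Its tangent spaces contain no complex line for any $I$. So $\operatorname{dist}(\cdot,M)^2$ is strictly plurisubharmonic near $M$ for all $I$. Thin tubes around $M$ therefore satisfy all the conditions of Theorem A.

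For the remaining examples, write points of $\mathbb H^n$, $n\ge2$, as $(q_1,\dots,q_n)$, with $q_1=y_0+y_1\mathbf i+y_2\mathbf j+y_3\mathbf k$. For a real quadratic form $Q$, put
$$\rho=Q(q_1)+|q_1|^4+|q_2|^2+\dots+|q_n|^2-1,\qquad\Omega_Q=\{\rho<0\}.$$
On the boundary, the Euler derivative of $\rho$ equals $2+2|q_1|^4>0$. So $\Omega_Q$ is bounded, smooth and star-shaped. At $p=(0,1,0,\dots,0)$, the space $T_p(\rho)$ contains the $q_1$-axis.

If $\operatorname{tr}Q>0$, then $\rho$ is strictly subharmonic on every quaternionic line. Thus $\Omega_Q$ is strictly pseudoconvex in the sense of quaternionic pluripotential theory [Al]. The next two examples show that this notion implies neither solvability nor being a domain of existence.

**Example 2: a domain of existence on which the Cauchy–Fueter equation is not solvable.** Take $Q=-y_0^2+3y_1^2-y_2^2+3y_3^2$. Then $L_{\mathbf i}\rho>0$, so $\Omega_Q$ carries an $\mathbf i$-holomorphic function $h$ that is unbounded near every boundary point. Since $d_0h=0$, the function $t_0^kh$ is $k$-regular.

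On the other hand, $L_{\mathbf j}\rho_p(1,0,\dots,0)<0$. Because $\operatorname{tr}Q>0$, each $L_I\rho$ has at most one negative eigenvalue. Thus $\sigma(\Omega_Q)=1$, and Theorem B gives $\dim H^1_k(\Omega_Q)=\infty$ for every $k$.

**Example 3: a quaternionic strictly pseudoconvex domain that is not a domain of existence.** Take $Q=5y_0^2-y_1^2-y_2^2-y_3^2$. For every $I$, the plane $I^\perp$ in the $q_1$-axis is an $I$-complex line on which $Q$ is negative definite. By Theorem D(1), every $k$-regular function on $\Omega_Q$ extends across $p$.
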